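\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cB}{\mathcal B}
\newcommand{\cD}{\mathcal D}
\newcommand{\cV}{\mathcal V}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\Imm}{\operatorname{Im}}
\newcommand{\Ree}{\operatorname{Re}}

\begin{document}

\title{Self-dual tensors on arbitrary closed manifolds:\\
exact effective action and absence of the PST anomaly}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We evaluate the functional integral of the Pasti--Sorokin--Tonin (PST) action for a chiral boson exactly, on every closed oriented Riemannian manifold of dimension $4n+2$. The auxiliary scalar may be any Morse function with distinct critical values. Apart from a normalization, it enters the result only through explicit local terms. The PST symmetry is therefore free of anomalies, a property which had been proved in two dimensions and assumed in higher ones. The remaining functional is a theta function times a determinant, from which the gravitational and Weyl anomalies follow without any expansion in the metric. For self-interacting chiral bosons we show, to all orders of cutoff perturbation theory, that no PST anomaly arises and that the gravitational anomaly is that of the free field.
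\end{abstract}

\section{Introduction}

A $2n$-form with self-dual field strength in $D=4n+2$ dimensions (a chiral boson) has no conventional covariant action. The actions of \cite{FJ,HT} give up manifest covariance; they were used in \cite{BN} for a perturbative derivation of the gravitational anomalies of \cite{AGW,AGG}. Pasti, Sorokin and Tonin \cite{PST} restored covariance by means of a scalar $a(x)$ which is pure gauge under a new local symmetry, the PST symmetry. Other covariant actions were found later \cite{Sen,Mk}.

The PST action was tested at the quantum level by Lechner \cite{L}. For $D=2$ he computed the effective action exactly and found that it contains $a$ only in local terms. For $D>2$ he expanded around flat space, with $a$ a linear function, and showed that the leading anomaly diagram is that of \cite{AGW}. In these dimensions he assumed that the PST symmetry has no anomaly. He also expected the method to be insufficient on manifolds of non-trivial topology, and he left the Weyl anomalies open.

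The partition function on a general manifold has been obtained by other means: from a theory in one more dimension \cite{W,BM,HTY}, by holomorphic factorization \cite{HNS}, by geometric quantization \cite{M1}, and from a functional integral for a pair of chiral bosons \cite{M2}. It is a theta function times a factor whose modulus is governed by the Cheeger half-torsion \cite{M1}. Direct computations for a single field are available on flat tori \cite{tori} and on Riemann surfaces \cite{HL}. The anomaly diagram has recently been derived from a further action in \cite{CMR}.

The classical PST theory on non-trivial manifolds was studied by Bandos \cite{Ba}, assuming that $da$ vanishes nowhere. On a closed manifold this forces a fibration over the circle, which excludes spheres and all other simply connected manifolds. The PST action is accordingly set aside in \cite{M3}, where the derivation of the partition function from a classical action on an arbitrary manifold is posed as an open problem.

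In this paper we remove these restrictions. We prove the following statements, for every $n$, every closed oriented manifold and every Riemannian metric.
\begin{itemize}
\item[A)] The PST functional integral can be defined and evaluated when $a$ is any Morse function with distinct critical values. Up to normalization, it depends on $a$ only through explicit local terms, eq.~(\ref{A}). This holds even for functions which are not related by a PST transformation.
\item[B)] The remaining effective action is given by the closed formulae (\ref{B1}) and (\ref{B2}). Its anomaly polynomial is $-L_{n+1}/8$, and its Weyl anomaly is half that of a non-chiral boson.
\item[C)] For an arbitrary covariant self-interaction, the independence of $a$ and the value of the gravitational anomaly persist to all loop orders, for every value of a covariant cutoff.
\end{itemize}
The polynomial in B), the theta function and the modulus of the partition function agree with the results quoted above. What is new, to our knowledge, is A) and C), together with the exact derivation of B) from the PST action.

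Section two presents the action and shows that the critical points of $a$ are harmless. Section three contains the proof of A). In section four we test the formulae for $D=2$, and in section five we prove B). Section six deals with self-interactions, and section seven contains some comments on the scope of the results.

\section{The classical action on a closed manifold}

Let $M$ be closed, connected and oriented, of dimension $D=2p$ with $p=k+1$ and $k=2n$, and let $g$ be a Riemannian metric. Forms are complex and $d$ acts from the left. On $p$-forms the pairing
\[
\omega(\chi,\chi')=\int_M\chi\wedge\chi'
\]
is antisymmetric, and $*^2=-1$. We write $\Lambda^\pm$ for the bundles on which $*=\pm i$ and $\Omega^\pm$ for their sections. Both bundles are isotropic for the wedge product, and
\begin{equation}\label{pos}
i\bar f\wedge f=\pm|f|^2\,{\rm vol},\qquad f\in\Lambda^\pm .
\end{equation}
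With $\Delta=dd^\dagger+d^\dagger d$ we define
\begin{equation}
\cB=(dd^\dagger-d^\dagger d)\,\Delta^{-1},
\end{equation}
and we set $\cB=0$ on harmonic forms. This is the Beurling transform of \cite{IM}. It equals $+1$ on exact forms and $-1$ on coexact forms, and it exchanges $\Omega^+$ and $\Omega^-$.

We call $a$ \emph{admissible} if it is a Morse function $M\to\mathbb R/\mathbb Z$ whose critical points lie on different levels. This includes fibrations over the circle and, after rescaling, generic real functions. Admissible functions thus exist on every $M$. Away from the finitely many critical points we put $v=da/|da|$ and
\begin{equation}
N=\{\chi\in\Lambda^p:\ da\wedge\chi=0\},\qquad \nu=2\,v\wedge i_v-1 .
\end{equation}
The bundle $N$ is real and isotropic. The reflection $\nu$ exchanges $\Lambda^+$ and $\Lambda^-$, and $1+\nu$ maps $\Lambda^-$ isomorphically onto $N$. Let $P$ be the projector onto $\Lambda^+$ along $N$. For $H=v\wedge H_\parallel+H_\perp$, with $i_vH_\perp=0$, it is given by
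\[
\phi\equiv PH=H_\perp-i*H_\perp .
\]

The Euclidean PST action for a closed $p$-form $H$, locally $H=dB$, is
\begin{equation}\label{S}
S=\frac i2\int v\wedge h\wedge H=\frac i2\,\omega(H,PH),\qquad h=i_v(H+i*H),
\end{equation}
and the weight in the functional integral is $e^{-2\pi S}$. The two expressions agree because $H-PH=v\wedge h$. The second one follows Belov and Moore \cite{BM}, who build actions from pairs of Lagrangian subspaces. Since $P$ and $\nu$ are bounded, the action is finite although $v$ is discontinuous at the critical points. We shall never have to differentiate $v$.

The isotropy of $N$ and $\Lambda^+$ gives
\begin{equation}\label{sym}
\omega(H,PH')-\omega(H',PH)=\omega(H,H').
\end{equation}
Hence the kinetic form $K(H',H)=i\omega(H',PH)$ is symmetric on the space $E$ of exact forms, and $\Ree K(\bar H,H)=\|H_\perp\|^2$ there. Its null space is therefore $E\cap N$. This consists of the gauge transformations $\delta B=da\wedge\Lambda_{k-1}$ of \cite{PST} and of their semi-local extensions \cite{Ba}. The fluctuations of $H$ live in
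\[
X=E/(E\cap N),
\]
a space which does not depend on the metric and which $P$ embeds in the sections of $\Lambda^+$. By (\ref{sym}), $\delta S=i\omega(\delta H,\phi)$ for exact $\delta H$. The field equation is thus $d\phi=0$, and $\phi$ is the gauge invariant self-dual field strength.

All that we need to know about the global behaviour of $a$ is the following fact: \emph{the classes of the closed forms with values in $N$ form a rational Lagrangian subspace $\cV_a$ of $H^p(M,\mathbb R)$.}

To prove it, cut $M$ along a union $\Sigma$ of regular level sets, in such a way that each piece $M_r$ contains at most one critical point. If $y$ is a closed $k$-form on $\Sigma$, extended to a collar, and $\rho$ is a bump function, then $\rho(a)\,da\wedge y$ is closed and has values in $N$. Let $\cV$ be the span of the classes of these forms. It is rational and isotropic.

By Poincar\'e duality on $\Sigma$, the classes in $\cV^\perp$ are those which restrict to zero on $\Sigma$. Each of them is a sum of closed forms with compact supports in the interiors of the $M_r$. Forms supported in different pieces are $\omega$-orthogonal. On a single piece, $\omega$ factors through the maps
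\[
H^p(M_r,\partial M_r)\to H^p(M_r,\partial_-M_r)\to H^p(M_r),
\]
where $\partial_-M_r$ is the lower boundary. The middle space has dimension at most one, since $M_r$ is obtained from a collar of $\partial_-M_r$ by attaching at most one handle. So $\omega$ has rank at most one on this piece. Being antisymmetric it has even rank, and it must vanish. Thus $\cV^\perp$ is isotropic too, which implies $\cV=\cV^\perp$. Finally, every closed form with values in $N$ is orthogonal to $\cV$, so $\cV_a=\cV$. This ends the proof.

We may now choose a basis $\alpha_i,\beta^i$ of $H^p(M,\mathbb Z)$ modulo torsion such that the $\beta^i$ span $\cV_a$, with $\omega(\beta^j,\alpha_i)=\delta^j_i$ and $\omega(\alpha_i,\alpha_j)=0$. By (\ref{pos}) the self-dual harmonic forms have a unique basis $e_i$ with
\begin{equation}
[e_i]=\alpha_i+\tau_{ij}\beta^j,\qquad \tau=\tau^T,\qquad Y\equiv\Imm\tau>0,\qquad \omega(\bar e_i,e_j)=-2iY_{ij}.
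\end{equation}
Let $\cZ$ be the space of closed forms with class in $\cV_a\otimes\mathbb C$. By the definition of $\cV_a$,
\begin{equation}\label{Zdec}
\cZ=E+\{\hbox{closed forms with values in }N\}.
\end{equation}
Define $U:\Omega^-\to\Omega^+$ by $U=\cB$ on the orthogonal complement of the harmonic forms, and by $U\bar e_i=-e_i$. It is an $L^2$ isometry and a pseudodifferential operator of order zero. The Hodge decomposition shows that
\begin{equation}\label{U}
j+Uj\in\cZ\qquad\hbox{for all } j\in\Omega^- .
\end{equation}
Thus $U$ is to $\cZ$ what $\nu$ is to $N$.

\section{The functional integral and the auxiliary field}

As in \cite{L}, the PST symmetry is fixed by prescribing $a$, which produces no ghosts. The symmetry is anomaly free if the choice of $a$ affects only local terms. We add a source $j\in\Omega^-$ and consider
\[
Z[g,a,j]=\sum_{\rm fluxes}\int_X\mathcal DH\;e^{-2\pi S+2\pi i\,\omega(j,\phi)} .
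\]
Again as in \cite{L}, the measure is independent of the metric, and we normalize it at a reference metric $g_0$. A functional is called \emph{local} if it is the integral of a density which depends on finitely many derivatives of $g$ and $g_0$, and possibly on $v$ and $j$, at the same point. The result of this section is
\begin{equation}\label{A}
Z[g,a,j]=c(a)\;e^{-C[g,a]-i\pi\omega(j,\nu j)}\;Z[g,j].
\end{equation}
Here $C$ is the local functional (\ref{C}), the constant $c(a)$ depends on neither $g$ nor $j$, and $Z[g,j]$ does not depend on $a$. We evaluate in turn the propagator, the flux sum and the determinant.

The propagator is found by solving
\begin{equation}\label{green}
K(H',H_j)=\omega(j,PH')\qquad\hbox{for all }H'\in E .
\end{equation}
By isotropy, the right-hand side equals $-\omega(H',j+\nu j)$. So (\ref{green}) says that $iPH_j+j+\nu j$ is closed. Using (\ref{Zdec}) and (\ref{U}), write $j+Uj=dB+\chi$, with $B$ smooth and $\chi$ taking values in $N$. Since $P(j+\nu j)=0$, we have $P\,dB=(U-\nu)j$. Put $H_j=-i\,dB$. Then
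\begin{equation}\label{Hj}
PH_j=i(\nu-U)j,
\end{equation}
and $iPH_j+j+\nu j=j+Uj$ is indeed closed. The solution is unique in $X$, because $K$ is non-degenerate there. Hence the exact propagator of the fluctuations is
\begin{equation}\label{prop}
\big\langle\omega(j',\phi)\,\omega(j,\phi)\big\rangle=\frac{i}{2\pi}\,\omega\big(j',(\nu-U)j\big).
\end{equation}
It consists of a covariant part and a contact term. This is the exact counterpart of the splitting of the one-loop building block found in \cite{L} for flat space and constant $v$.

Next we treat the fluxes. A shift of $H$ by a closed integral form with values in $N$ leaves $\phi$ unchanged, and is a large gauge transformation. The sectors are therefore labelled by the classes $m^i\alpha_i$. For integer $m$ such a shift can change the sign of $e^{-2\pi S}$. The sign is compensated by a quadratic refinement of $\omega$ modulo two, and we adopt the standard prescription \cite{W,BM}. A refinement is chosen once, independently of $a$ and $g$. In the basis $\alpha_i,\beta^i$ it is described by half-integer characteristics $\epsilon,\epsilon'$, and one sums over $m\in\epsilon+\mathbb Z^{b_p/2}$ with phases $e^{2\pi i\,m\cdot\epsilon'}$. Torsion fluxes are not included.

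Let $H_m$ be a closed form of class $m^i\alpha_i$. Then $m^ie_i-H_m$ lies in $\cZ$. By (\ref{Zdec}) we can add an exact form to $H_m$ and obtain a solution with $\phi=m^ie_i$. Its action is
\[
S=\tfrac i2\,\omega(m^i\alpha_i,m^je_j)=-\tfrac i2\,m\tau m .
\]
The flux sum is thus the theta function $\theta(z,\tau)$ with characteristics $\epsilon,\epsilon'$, where $z_i=\omega(j,e_i)$. The harmonic part of $j$ is $\frac i2(Y^{-1}z)^i\bar e_i$, so that
\[
i\pi\omega(j,Uj)=i\pi\omega(j,\cB j)+\tfrac\pi2\,zY^{-1}z .
\]
Together with (\ref{prop}) this gives
\begin{equation}\label{Z1}
Z[g,a,j]=e^{-\Gamma_a[g]}\;\theta(z,\tau)\,e^{\frac\pi2zY^{-1}z}\;e^{i\pi\omega(j,\cB j)-i\pi\omega(j,\nu j)},
\end{equation}
where $\Gamma_a=\frac12\ln\det K$.

We obtain $\Gamma_a$ from its variation with respect to the metric. Put $u=*^{-1}\delta*$. On $p$-forms it exchanges $\Lambda^+$ and $\Lambda^-$. Varying $*P=iP$ shows that the $\Lambda^-$ component of $\delta P$ is $-\frac12uP$. Moreover $\delta P$ has values in $N$, because $N$ is independent of the metric. Therefore
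\[
\delta P=-\tfrac12(1+\nu)uP,\qquad \delta K(H',H)=\omega\big(\tfrac i2u\phi,\,PH'\big).
\]
Comparing with (\ref{green}) and (\ref{Hj}), we see that $K^{-1}\delta K$ sends $\phi$ to $\frac12(U-\nu)u\phi$. This operator maps all of $\Omega^+$ into $PX$. Its trace over $X$ is thus its trace $\Tr_+$ over $\Omega^+$, and
\begin{equation}\label{dG}
\tfrac12\Tr\,K^{-1}\delta K=\tfrac14\Tr_+\big[(U-\nu)u\big].
\end{equation}

We regularize traces covariantly. By $\Tr^\zeta A$ we mean the finite part at $s=0$ of $\Tr(A\Delta^{-s})$, where $\Delta$ is replaced by $1$ on harmonic forms. Let $E_q(x)$ be the coefficient of $t^0$ in the expansion of the heat kernel $e^{-t\Delta}(x,x)$ on $q$-forms. That expansion is uniform in $x$. Hence, for any bounded bundle endomorphism $w$, continuous or not,
\begin{equation}\label{mult}
\Tr^\zeta w=\int\tr(wE_q)\,{\rm vol}.
\end{equation}
The regularized form of (\ref{dG}) is then
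\begin{equation}\label{theta}
\vartheta-\tfrac14\int\tr_+(\nu uE_p)\,{\rm vol},\qquad \vartheta\equiv\tfrac14\Tr^\zeta_+(Uu).
\end{equation}
As for chiral fermions, this one-form on the space of metrics need not be closed. Following Leutwyler \cite{Leu}, we define the determinant by integrating it along $g_t=g_0+t(g-g_0)$. (In section five we verify that this reproduces the sum of the one-loop diagrams, up to local terms.) We find $\Gamma_a=\Gamma+C$, with
\begin{equation}\label{C}
\Gamma[g]=\int_0^1dt\;\vartheta_{g_t}(\dot g_t),\qquad
C[g,a]=-\frac14\int_0^1dt\int\tr_+(\nu uE_p)\,{\rm vol}\,\Big|_{g_t,\ \delta g=\dot g_t}.
\end{equation}
The functional $C$ is local, and its density is bounded also at the critical points.

The field $a$ still enters $\Gamma$ and the theta function through the subspace $\cV_a$. It remains to show that these two dependences cancel. Split $\vartheta=\vartheta_0+\vartheta_h$, where $\vartheta_0=\frac14\Tr_+^\zeta(\cB u)$ is independent of $a$ and $\vartheta_h$ comes from the harmonic forms. Varying $*e_i=ie_i$ shows that $ue_i$ is $-2$ times the $\Lambda^-$ component of $\delta e_i$. The form $\delta e_i$ is closed, with class $\delta\tau_{ij}\beta^j$, so its harmonic part is
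\begin{equation}\label{de}
\big(\delta\tau\,(2iY)^{-1}\big)_i{}^{j}\,(e_j-\bar e_j).
\end{equation}
Using $U\bar e_j=-e_j$ we obtain
\begin{equation}\label{thh}
\vartheta_h=\tfrac i4\tr(Y^{-1}\delta\tau).
\end{equation}

The bases belonging to two admissible functions differ by an integral symplectic matrix. It acts as $\tau'=(\mathsf A\tau+\mathsf B)J^{-1}$, with $J=\mathsf C\tau+\mathsf D$, and
\[
z'=J^{-T}z,\qquad \delta\tau'=J^{-T}\delta\tau\,J^{-1},\qquad Y'^{-1}=JY^{-1}\bar J^T .
\]
Inserting $\bar J^T=J^T-2iY\mathsf C^T$ we find
\[
\vartheta_h'=\vartheta_h+\tfrac12\,\delta\ln\det J,\qquad
\tfrac\pi2z'Y'^{-1}z'=\tfrac\pi2zY^{-1}z-i\pi\,zJ^{-1}\mathsf Cz .
\]
On the other hand, the theta functions of the same refinement in the two bases are related by \cite{Mum}
\[
\theta'(z',\tau')=\kappa\,(\det J)^{1/2}\,e^{i\pi zJ^{-1}\mathsf Cz}\,\theta(z,\tau),
\]
where $\kappa$ is a constant phase. Consequently
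\begin{equation}\label{Zcov}
Z[g,j]=e^{-\Gamma[g]}\,\theta(z,\tau)\,e^{\frac\pi2zY^{-1}z}\,e^{i\pi\omega(j,\cB j)}
\end{equation}
changes only by the constant factor $\kappa\,(\det J(g_0))^{1/2}$. Evaluating (\ref{Zcov}) in one fixed basis, and calling this factor $c(a)$, we arrive at (\ref{A}).

The factor $c(a)$ is a normalization of the measure, and it cancels in all correlators. Once the two local terms in (\ref{A}) are subtracted, the correlators of the field strength and of the stress tensor are the same for all admissible $a$.

\section{Chiral bosons in $D=2$}

On a Riemann surface the statement proved in section two says that the level curves of $a$ span a system of $A$-cycles. Formula (\ref{A}) then extends the two-dimensional result of \cite{L} to every genus. It is instructive to see how the two parts of $\vartheta$ combine on a flat torus.

Choose coordinates of period one such that $\cV_a$ is spanned by $dy$, and take the orientation $dy\wedge dx$. For the metric $|dx+\tau dy|^2/Y$ we have $e=dx+\tau dy$ and $ue=\delta\tau\,\bar e/(iY)$. Consider a Fourier mode with momentum $\xi\neq0$, and put $w=\xi_y-\tau\xi_x$. The Laplacian has the eigenvalue $\lambda=|w|^2/Y$, and $\cB$ sends $\bar e$ to $-(\bar w/w)e$. On this mode, therefore,
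\[
\cB u=\frac{i\,\delta\tau}{Y}\,\frac{\bar w}{w}=2\,\delta\tau\,\partial_\tau\ln\lambda .
\]
Summing over the modes and using Kronecker's formula $\det'\Delta=Y|\eta(\tau)|^4$ gives
\[
\vartheta_0=\tfrac12\,\delta\tau\,\partial_\tau\ln{\det}'\Delta=\delta\ln\eta(\tau)-\frac{i\,\delta\tau}{4Y}.
\]
The last term is cancelled by (\ref{thh}). Since $E_1=0$ for flat metrics, $C$ vanishes, and for every admissible $a$ we get
\[
Z[g,a,0]={\rm const}\cdot\frac{\theta(0,\tau)}{\eta(\tau)} .
\]
This is the partition function of a complex Weyl fermion.

\section{Chiral bosons in $4n+2$ dimensions}

We now evaluate $\Gamma[g]$ in general. The symbol $\simeq$ denotes equality up to local terms and constants. By (\ref{pos}), the bundle $\Lambda^+$ of $g$ is the graph of a map $\mu:\Lambda_0^+\to\Lambda_0^-$ with $\sup|\mu|<1$; the index $0$ refers here to $g_0$. We shall prove that
\begin{align}
\Gamma[g]&\simeq\tfrac12\Tr_0^\zeta\ln(1-U_0\mu)\label{B1}\\
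&\simeq\tfrac12\Gamma_{\rm nc}[g]-\tfrac14\ln\det Y+i\Phi[g].\label{B2}
\end{align}
The expansion of (\ref{B1}) in powers of $\mu$ is the series of one-loop diagrams around $g_0$. In (\ref{B2}), $4\Phi$ is the phase of the determinant of the signature operator, and
\begin{equation}
\Gamma_{\rm nc}=\frac12\sum_{q=0}^k(-1)^q\Big[\ln{\det}'(d^\dagger d)_q-\ln\det G_q\Big]
\end{equation}
is the effective action of a non-chiral $k$-form in the trivial flux sector. Here $G_q$ is the Gram matrix of the harmonic representatives of a fixed basis of $H^q(M,\mathbb R)$.

To prove (\ref{B1}) we use two properties of $\Tr^\zeta$ on classical pseudodifferential operators \cite{CDMP}. The trace of a commutator is a Wodzicki residue. So is the change of the trace when $\Delta$ is replaced by another second order operator with positive spectrum and positive scalar principal symbol. A residue is an integral built from finitely many terms of the symbols, and is therefore local.

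By (\ref{pos}), $\Omega^+\cap\cZ=0$. By (\ref{U}), there is then a projector $\Pi$ onto $\Omega^+$ along $\cZ$, equal to $-U$ on $\Omega^-$. Since $\cZ$ is independent of the metric, $\Pi\,\Pi_0=\Pi$ and $\Pi_0\Pi=\Pi_0$. With $R=1+\mu:\Lambda_0^+\to\Lambda^+$, it follows that
\[
A\equiv1-U_0\mu=\Pi_0R,\qquad A^{-1}=R^{-1}\Pi .
\]
Because $\|U_0\mu\|<1$, Cauchy's formula defines $\ln A$ as a classical operator of order zero. It also shows that $\delta\ln A-A^{-1}\delta A$ is a contour integral of commutators. The two properties above then give
\[
\delta\Tr^\zeta_0\ln A\simeq\Tr_0^\zeta(R^{-1}\Pi\,\delta R)\simeq\Tr^\zeta_+(\Pi\,\delta R\,R^{-1}).
\]
The $\Lambda^+$ component of $\delta R\,R^{-1}$ contributes a local term, by (\ref{mult}). Its $\Lambda^-$ component is $-\frac12u$, and contributes $2\vartheta$. Integration along $g_t$ proves (\ref{B1}). We also learn that $\delta\Gamma\simeq\vartheta$ for arbitrary variations, so the choice of path in (\ref{C}) affects only local terms.

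We turn to (\ref{B2}). The method is that of Ray and Singer \cite{RS}; compare the computation within geometric quantization in \cite{M1}. On $q$-forms put $\gamma=-i^{q(q-1)+p}*$. Then $\gamma=1$ on $\Lambda^+$, and in all degrees
\[
\gamma^2=1,\qquad d^\dagger=-\gamma d\gamma,\qquad u\gamma=-\gamma u,\qquad \delta d^\dagger=[d^\dagger,u].
\]
Inserting the projector $\frac12(1+\gamma)$ we obtain
\begin{equation}\label{split}
\vartheta_0=\tfrac18\Tr_p^\zeta(u\cB)+\tfrac18\Tr_p^\zeta(u\gamma\cB).
\end{equation}
As $\gamma=-i*$ on $p$-forms, the first term is real and the second is imaginary.

For the real part, let $x_q$ and $y_q$ be the regularized traces of $u$ over the exact and the coexact $q$-forms. Then $x_0=0$. Conjugation by $\gamma$ gives $y_p=-x_p$, so that $\Ree\vartheta_0=\frac14x_p$. The formula for $\delta d^\dagger$ and eq.~(\ref{mult}) give, respectively,
\[
\delta\ln{\det}'(d^\dagger d)_q=x_{q+1}-y_q,\qquad
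x_q+y_q+\delta\ln\det G_q=\int\tr(uE_q)\,{\rm vol}.
\]
The alternating sum telescopes, and since $k$ is even
\begin{equation}\label{dnc}
2\,\delta\Gamma_{\rm nc}=x_p-\sum_{q=0}^k(-1)^q\int\tr(uE_q)\,{\rm vol}.
\end{equation}
Adding the real part of (\ref{thh}) we find $\Ree\vartheta\simeq\frac12\delta\Gamma_{\rm nc}-\frac14\delta\ln\det Y$. This proves (\ref{B2}), with
\[
\Phi[g]=\int_0^1dt\;\Imm\vartheta_{g_t}(\dot g_t).
\]

To identify $\Phi$, consider the signature operator $\cD=d+d^\dagger$ and its restriction $\cD_+$ to $\gamma=1$. The Levi-Civita connection of the family of metrics induces the unitary connection $\nabla=\delta+\frac12u$ on forms, and $\nabla\gamma=0$. We recall the result of Bismut and Freed \cite{BF}, in the present case where the kernels have constant dimension. The line $(\det\ker\cD_+)^{-1}\otimes\det\ker\cD_-$ carries a unitary connection. The imaginary part of its connection form is the sum of the contribution of $\nabla$, projected to the kernels, and of $\frac12\Tr^\zeta(\gamma\cD^{-1}\nabla\cD)$, taken over the non-zero modes. Its curvature is $2\pi i$ times the two-form part of the integral over $M$ of the index density of the family.

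Now $\nabla\cD=\frac12[u,d-d^\dagger]$. The operator $d-d^\dagger$ commutes with $\gamma$, anticommutes with $\cD$, and satisfies $(d-d^\dagger)\cD^{-1}=\cB$. Hence
\[
\tfrac12\Tr^\zeta(\gamma\cD^{-1}\nabla\cD)=\tfrac12\Tr^\zeta(u\gamma\cB)=4i\Imm\vartheta_0 .
\]
In the last step only $p$-forms contribute, since $\gamma$ maps degree $q$ to degree $D-q$.

The harmonic forms $\chi$ of degree $q<p$ enter the two kernels through the parallel maps $\chi\mapsto\chi\pm\gamma\chi$, and their contributions cancel. By (\ref{de}), the frame $e_i$ has a connection form with trace $-2\vartheta_h$, and the frame $\bar e_i$ has the conjugate one. Their joint contribution is $2\vartheta_h-2\bar\vartheta_h=4i\Imm\vartheta_h$.

Thus $4i\Imm\vartheta$ is the imaginary part of the Bismut--Freed connection form, and $4\Phi$ is the phase of $\det\cD_+$ in the prescription of \cite{Leu}. In degree $D+2$ the index density of $\cD_+$ is $\frac12L_{n+1}$, where $L_{n+1}$ is the Hirzebruch polynomial. The overall sign depends, as usual, on the conventions for chirality and orientation. The curvature formula becomes
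\begin{equation}\label{curv}
\delta(\Imm\vartheta)=2\pi\int_M\tfrac18L_{n+1}.
\end{equation}
The first two terms in (\ref{B2}) and the remaining factors in (\ref{Zcov}) are invariant under infinitesimal diffeomorphisms. The gravitational anomaly is therefore carried by $e^{-i\Phi}$, and it is $-\frac14$ times that of $\det\cD_+$. Its polynomial is
\begin{equation}
I_{D+2}=-\tfrac18L_{n+1},
\end{equation}
in agreement with \cite{AGW,AGG}. For $n=0$ this is $-p_1/24$, the value for a complex Weyl fermion.

Finally, consider a Weyl variation $\delta g=2\sigma g$, for which $u=2(p-q)\sigma$ on $q$-forms. On $p$-forms $u=0$, so $x_p$, $\delta\tau$ and $\vartheta$ all vanish. Let $\hat g$ be the metric conformal to $g$ with the volume form of $g_0$. Apply Stokes' theorem to the triangle with vertices $g_0$, $g$, $\hat g$. Since (\ref{curv}) is local, $\Phi[g]\simeq\Phi[\hat g]$. So we may take the right-hand side of (\ref{B2}), with the Weyl invariant phase $\Phi[\hat g]$, as the renormalized effective action. By (\ref{dnc}) its Weyl anomaly is
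\begin{equation}\label{weyl}
\delta_\sigma\Gamma_{\rm ren}=-\frac12\sum_{q=0}^{k}(-1)^q(p-q)\int\sigma\,\tr E_q\;{\rm vol}.
\end{equation}
This is half the anomaly of a non-chiral boson. For $D=6$ it justifies, from the PST action, the halving used in \cite{BFT}. For the chiral four-form in $D=10$, the sum in (\ref{weyl}) involves $5\tr E_0-4\tr E_1+3\tr E_2-2\tr E_3+\tr E_4$.

\section{Self-interacting chiral bosons}

We describe interactions in the auxiliary field form of \cite{INZ,FKLST}. Let $W(f)$ be the volume form times an $SO(D)$-invariant power series in $f\in\Lambda^+$, whose coefficients are treated as formal couplings. Define $W'(f)\in\Lambda^-$ by $\delta W=i\,\delta f\wedge W'(f)$. The interacting PST action is $S+\int V_a(\phi)$, where
\begin{equation}\label{V}
V_a(\phi)=\operatorname*{stat}_f\Big[W(f)-\tfrac i2(f-\phi)\wedge\nu(f-\phi)\Big].
\end{equation}
The stationary point is fixed, order by order, by $f=\phi+\nu W'(f)$. There $\delta V_a=i\,\delta\phi\wedge W'(f)$, and the variation of the total action is
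\[
i\omega\big(\delta H,\ \phi+(1+\nu)W'(f)\big)=i\omega\big(\delta H,\ f+W'(f)\big).
\]
The field equation is thus the covariant non-linear self-duality condition $d(f+W'(f))=0$.

Both the vertices $V_a$ and the propagator (\ref{prop}) depend on $a$. We show that these dependences cancel to all orders. (A related cancellation, for duality-symmetric models in flat space, was discussed in \cite{RT}.) We regularize the covariant part of the propagator by $\cB\to\cB e^{-\varepsilon\Delta}$, and we denote by $Z_\varepsilon[g,j]$ the functional (\ref{Zcov}) with this replacement. Closed loops of contact lines are proportional to powers of $\delta(0)$ and are subtracted; we shall see that the subtraction is local. The claim is that, apart from the factor $c(a)e^{-C[g,a]}$ of (\ref{A}), the interacting partition function is
\begin{equation}\label{Cres}
Z_{\rm int}=\exp\Big(-2\pi\int W(\hat f)\Big)\,Z_\varepsilon[g,j]\,\Big|_{j=0}.
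\end{equation}
Here $\hat f$ is the functional derivative with respect to $j$ defined by $\hat f\,e^{2\pi i\omega(j,f)}=f\,e^{2\pi i\omega(j,f)}$.

By (\ref{A}), the free generating functional is the product of $Z_\varepsilon[g,j]$ and $e^{-i\pi\omega(j,\nu j)}$. The Wick contractions can therefore be performed in two steps. We write $\phi=f+y$, where the moments of $f$ are generated by $Z_\varepsilon$, and $y$ is an independent Gaussian field with the contact propagator. The action which produces this propagator is $\frac i2\omega(y,\nu y)$.

We average over $y$ first. This turns $e^{-2\pi\int V_a(f+y)}$ into the exponential of the sum of all connected graphs made of contact lines. Each of these graphs collapses to a point, and one with $\ell$ loops gives $\delta(0)^\ell$ times a function of $f(x)$ and $v(x)$. The terms with $\ell>0$ are thus local vertices. To lowest order in the couplings the averaging leaves a vertex of the form $V_a$ unchanged up to its self-contractions, which lower its degree in the field. These terms can therefore be cancelled recursively by local counterterms.

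The tree graphs sum to the stationary value
\[
\operatorname*{stat}_\phi\Big[V_a(\phi)+\tfrac i2(\phi-f)\wedge\nu(\phi-f)\Big].
\]
Insert (\ref{V}), calling its auxiliary variable $f'$. The terms quadratic in $\phi$ cancel, and the equation for $\phi$ reads $f'=f$. The stationary value is then $W(f)$. Averaging over $f$ gives (\ref{Cres}).

Every order of (\ref{Cres}) is finite for $\varepsilon>0$. The cutoff does not touch the harmonic forms, so the argument of section three shows that $Z_\varepsilon[g,j]$ is independent of $a$. Hence so is $Z_{\rm int}$, and no PST anomaly arises at any order. Furthermore, $W$ and the cutoff are covariant. After the local subtractions of section five, the only non-invariant factor in $Z_\varepsilon$ is $e^{-i\Phi}$, and it does not depend on $j$. Therefore $Z_{\rm int}$ has exactly the gravitational anomaly of the free field. The removal of the cutoff is the usual renormalization problem for the covariant rules (\ref{Cres}), in which $a$ does not appear.

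\section{Final remarks}

We have shown that the PST action defines the quantum theory of a chiral boson on every closed oriented manifold of dimension $4n+2$, with a result which does not depend on the auxiliary field. Two facts are responsible for this. The exact propagator contains $v$ only in a contact term. The level sets of $a$ single out a Lagrangian subspace of the middle cohomology even when $a$ has critical points, and a change of this subspace acts as a modular transformation.

The scope of the results should be kept in mind. The partition function is determined up to a factor independent of the metric. The quadratic refinement is an input, as in the other approaches, and we have considered neither torsion fluxes nor global anomalies. Interactions have been treated in perturbation theory.

Formula (\ref{weyl}) reduces the question about Weyl anomalies raised in \cite{L} to standard heat coefficients, in every dimension. For $D\geq10$ we have not expanded these coefficients in a basis of curvature invariants. It would also be interesting to extend (\ref{A}) to the coupling with a background $p$-form of non-zero curvature, which is needed for the M5-brane.

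\end{document}
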